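\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem*{mthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\vp}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Embedding Fr\'echet spaces into spaces with bases]{Embedding reflexive and Montel Fr\'echet spaces into Fr\'echet spaces with bases}
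\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every separable reflexive Fr\'echet space embeds into a reflexive Fr\'echet space with a basis, and that every Fr\'echet--Montel space embeds into a Fr\'echet--Montel space with a basis. We also show that a Fr\'echet space embeds into one with a shrinking basis if and only if its strong dual is separable, and that the quotient can then be made reflexive.
\end{abstract}

\keywords{Fr\'echet space, Montel space, reflexivity, shrinking basis, Zippin's theorem}
\subjclass[2020]{46A04, 46A11, 46A25, 46A35}
\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

Pe\l czy\'nski asked whether a separable reflexive Banach space can always be enlarged to a space with a basis without losing reflexivity. Zippin settled this in 1988.

\begin{thm}\label{T:1.1}\cite{Z}
A Banach space whose dual is separable is isomorphic to a subspace of a Banach space with a shrinking basis. If it is reflexive, the larger space can be taken reflexive.
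\end{thm}

Other proofs are due to Ghoussoub, Maurey and Schachermayer \cite{GMS} and to Schlumprecht \cite{Sch}, whose construction also preserves the Szlenk index. Kurka \cite{Ku} obtained an isometric version.

The same question arises for Fr\'echet spaces. Every separable Fr\'echet space embeds into $C[0,1]^{\N}$, which has a basis, so the issue is again whether one can stay in a given class. The classical classes form the chain
\[
\text{nuclear}\subset\text{Schwartz}\subset\text{Montel}\subset\text{separable reflexive}\subset\text{separable strong dual}.
\]
For the first two the answer has long been known.

\begin{thm}\label{T:1.2}\cite{KK,Be2}
Every nuclear Fr\'echet space embeds into the nuclear space $s^{\N}$, which has a basis. Every Fr\'echet--Schwartz space embeds into a Fr\'echet--Schwartz space with an unconditional basis.
\end{thm}

The second statement does not carry over to the next class: Bellenot \cite{Be1} constructed Fr\'echet--Montel spaces which lie in no Fr\'echet space with an unconditional basis. This leaves the Fr\'echet space form of Pe\l czy\'nski's question.

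\begin{prob}\label{Q:1.3}
Does every separable reflexive Fr\'echet space embed into a reflexive Fr\'echet space with a basis? Does every Fr\'echet--Montel space embed into a Fr\'echet--Montel space with a basis?
\end{prob}

To our knowledge both parts have remained open, even with the bounded approximation property in place of a basis. The best partial answer we know comes from applying Theorem \ref{T:1.1} to each factor of a countable product of reflexive Banach spaces. By a theorem of Valdivia \cite{V}, this covers exactly the separable \emph{totally reflexive} spaces, those all of whose quotients are reflexive. A Fr\'echet--Montel space, however, may have $\ell_1$ as a quotient \cite[\S31.5]{Ko}, and then it embeds into no product of Banach spaces with separable duals.

The Banach space proofs do not transfer directly either. Those in \cite{Z,GMS} apply the interpolation method of \cite{DFJP} to one bounded set built from the unit ball, while a non-normable Fr\'echet space has no countable cofinal family of bounded sets (see \cite{DD} for the difficulties of factorization beyond Banach spaces). The proof in \cite{Sch} corrects each functional by terms with summable norms, and strong convergence in the dual of a Fr\'echet space provides no such estimates.

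We answer both parts of Problem \ref{Q:1.3} affirmatively, and we treat the last class of the chain as well.

\begin{mthm}
Let $X$ be an infinite dimensional real or complex Fr\'echet space.
\begin{enumerate}
\item[a)] $X$ embeds into a Fr\'echet space $W$ with a shrinking basis if and only if the strong dual of $X$ is separable. In that case $W$ can be chosen so that $W/X$ is reflexive.
\item[b)] If $X$ is separable and reflexive, it embeds into a reflexive Fr\'echet space with a basis.
\item[c)] If $X$ is Montel, it embeds into a Fr\'echet--Montel space with a basis.
\end{enumerate}
\end{mthm}

By Bellenot's examples, the basis cannot be required to be unconditional in any of the three statements. Dually, every Montel (DF)-space is a quotient of one with a Schauder basis (Corollary \ref{C:5.1}). The proof uses neither Theorem \ref{T:1.1} nor interpolation. If $X$ is a Banach space, the space it produces need not be normable.

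As in \cite{Sch}, we first obtain a finite dimensional decomposition (FDD) and then pass to a basis.

\begin{thmA}
Let $X$ be a Fr\'echet space with separable strong dual. Then $X$ embeds into Fr\'echet spaces $Y$ and $Z$, both with shrinking FDDs, such that
\begin{enumerate}
\item[a)] $Z/X$ is reflexive,
\item[b)] $Z$ is reflexive if $X$ is reflexive, and
\item[c)] $Y$ is Montel if $X$ is Montel.
\end{enumerate}
\end{thmA}

\begin{thmB}
Let $E$ be an infinite dimensional Fr\'echet space with an FDD. There is a reflexive Fr\'echet space $H$ such that $E\times H$ has a basis. This basis is shrinking if the FDD is shrinking, and $H$ is Montel if $E$ is Montel.
\end{thmB}

The main difficulty lies in Theorem A. A functional $u$ is small in a separable strong dual $X'$ when it can be written as $u=\sum_{j\le m}c_j^{-1}u_j$, with the $c_j$ large and $u_j$ dominated by the $j$-th seminorm. If functionals are extended to a larger space one at a time, these identities are lost, and the larger space acquires unwanted bounded sets. We therefore approximate each functional together with its decompositions, the decompositions of their terms, and so on. This makes every such identity hold from some coordinate on in the larger space.

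Several tools are borrowed. Norming a space with an FDD by a set of series in $X'$ whose sums norm $X$ is taken from \cite[Section 3]{Sch}. Approximating functionals by selecting one point in each cylinder of the Cantor set is the method of \cite{GMS}. The sets $M_k$ of Section \ref{S:4} are modelled on the norming set of the James tree space \cite{Ja}. Theorem B adapts the constructions of Pe\l czy\'nski \cite{Pe} and of Johnson, Rosenthal and Zippin \cite{JRZ}.

Section \ref{S:2} collects facts on separable strong duals and describes how a family of series defines a space containing $X$. In Section \ref{S:3} we build the tree of decompositions and the space $Y$, and we prove the Montel case. In Section \ref{S:4} we modify $Y$ to obtain $Z$. Section \ref{S:5} contains the proofs of Theorem B and of the Main Theorem.

\section{Separable Strong Duals and Norming Systems}\label{S:2}

The scalar field is $\K=\mathbb R$ or $\mathbb C$, and $\N=\{1,2,\dots\}$. In the complex case \emph{rational} refers to $\mathbb Q+i\mathbb Q$. An \emph{embedding} is an isomorphism onto a closed subspace. The dual $E'$ of a Fr\'echet space $E$ carries the strong topology unless we mention the $w^*$-topology.

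Let $p_1\le p_2\le\cdots$ be seminorms defining the topology of $E$. For $k,m\in\N$ and a sequence $c=(c_j)$ of positive integers put
\[
K_k=\{u\in E':|u|\le p_k\},\qquad U_m(c)=\sum_{j=1}^m c_j^{-1}K_j,\qquad U(c)=\bigcup_{m=1}^\infty U_m(c).
\]
The set $U_m(c)$ depends only on $c_1,\dots,c_m$, and it is absolutely convex and $w^*$-compact. Hence, if $u\notin U_m(c)$, there is an $x$ in the polar $U_m(c)^\circ\subset E$ with $|u(x)|>1$. Every $x\in U_m(c)^\circ$ satisfies $p_j(x)\le c_j$ for $j\le m$. Therefore
\begin{equation}\label{E:2.1}
\text{if $x_m\in U_m(c)^\circ$ for all $m$, then $(x_m)$ is bounded.}
\end{equation}

Parts (1) and (2) of the next lemma go back to Grothendieck (see \cite[\S29]{Ko}). For results related to (3) and (4) see \cite{GK} and \cite{DD}. We include the short proofs.

\begin{lem}\label{L:2.1}
Assume that $E'$ is separable.
\begin{enumerate}
\item Every $U(c)$ is a neighborhood of $0$ in $E'$.
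\item A linear form on $E'$ which is bounded on each $K_k$ is continuous.
\item Each $K_k$ is $w^*$-metrizable, and $E$ is separable.
\item If $E$ is Montel, then for all $c$ and $k$ there is an $m$ such that $U_m(c)\cap 2K_k$ is a neighborhood of $0$ in $(2K_k,w^*)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be a countable dense subset of $E'$.

(1) If $u\notin 2U(c)$, choose $x_m\in U_m(c)^\circ$ with $|u(x_m)|>2$ for every $m$. Then $\sup_m|(u-v)(x_m)|>1$ for all $v\in U(c)$. By \eqref{E:2.1} this shows that $\overline{U(c)}\subset 2U(c)$.

Now list $D\setminus U(c)$ as $d_1,d_2,\dots$ (the list may be finite or empty), and choose $y_m\in U_m(c)^\circ$ with $|d_m(y_m)|>1$. By \eqref{E:2.1}, the set $O=\{u:\sup_m|u(y_m)|<1\}$ is an open neighborhood of $0$. Since $D\cap O\subset U(c)$, we get $O\subset\overline{U(c)}\subset 2U(c)$.

(2) Given such a form $\Phi$, choose $c_j\ge 2^j\sup_{K_j}|\Phi|$. Then $|\Phi|\le1$ on $U(c)$.

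(3) Let $u\in E'$ and let $O$ be an absolutely convex $w^*$-neighborhood of $0$. Choose $c$ with $c_j^{-1}K_j\subset 2^{-j-1}O$ for all $j$. By (1) there are $d\in D$ and $m$ with $u\in d+U_m(c)$, and then $d+U_m(c)\subset u+O$. So the countably many sets $d+U_m(c)$ form a network for the $w^*$-topology. A compact Hausdorff space with a countable network is metrizable \cite[Theorems 3.1.19 and 4.2.8]{En}. Finally, $E$ embeds into the separable metrizable space $\prod_kC(K_k)$.

(4) Otherwise (3) gives a $w^*$-null sequence $u_m\in 2K_k\setminus U_m(c)$. Choose $x_m\in U_m(c)^\circ$ with $|u_m(x_m)|>1$. By \eqref{E:2.1} the set $\{x_m:m\in\N\}$ is relatively compact, so the equicontinuous sequence $(u_m)$ tends to $0$ uniformly on it. This is a contradiction.
\end{proof}

If $E$ is separable and reflexive, then $E'$ is separable. Indeed, the $K_k$ are $w^*$-separable, and a $w^*$-dense subspace of $E'$ is dense by reflexivity. This applies to all Fr\'echet--Montel spaces, since they are separable and reflexive \cite[\S27.2]{Ko}.

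An \emph{FDD} of $E$ is a sequence $(E_n)$ of finite dimensional subspaces, possibly zero, such that every $x\in E$ has a unique expansion $x=\sum x_n$ with $x_n\in E_n$ depending continuously on $x$. Let $\cI$ be the set of all intervals of $\N$, including the empty one and the infinite ones. It is a compact subset of $\{0,1\}^{\N}$. We write $P_Ix=\sum_{n\in I}x_n$ for $I\in\cI$, and $P_N=P_{[1,N]}$. The $P_I$ are equicontinuous, so the seminorms can be chosen \emph{bimonotone}, that is, with $p_k\circ P_I\le p_k$.

A functional $u$ is \emph{finitely supported} if $u=uP_N$ for some $N$. The FDD is \emph{shrinking} if $uP_N\to u$ for all $u\in E'$. Since $\bigcup_NP_N(B)$ is bounded whenever $B$ is, this holds if and only if the finitely supported functionals are dense in $E'$. In that case $E'$ is separable. The same terms are used for bases.

\begin{defin}\label{D:2.2}
Let $X$ be a Fr\'echet space, with $p_k$ and $K_k$ as above. A \emph{norming system} for $X$ is an increasing sequence $(L_k)$ of sets of sequences $\eta=(\eta_n)$ in $X'$ with the following properties.
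\begin{enumerate}
\item[(N1)] Each $G_n=\spa\{\eta_n:\eta\in\bigcup_kL_k\}$ is finite dimensional, and each $L_k$ is compact in $\prod_nG_n$.
\item[(N2)] $\sum_{n\in I}\eta_n\in 2K_k$ for all $\eta\in L_k$ and all finite intervals $I$.
\item[(N3)] For each $x\in X$ and each $k$, the series $\sum_n\eta_n(x)$ converges uniformly in $\eta\in L_k$.
\item[(N4)] Every element of $K_k$ is the $w^*$-sum of some $\eta\in L_k$.
\end{enumerate}
\end{defin}

Given a norming system, define for $z=(z_n)$ in the algebraic direct sum $\bigoplus_nG_n'$
\[
q_k(z)=\sup_{\eta\in L_k}\ \sup_{I\in\cI}\Big|\sum_{n\in I}z_n(\eta_n)\Big|.
\]
These seminorms are increasing and separate points. The completion $Z_L$ is a Fr\'echet space with FDD $(G_n')$, and the $q_k$ are bimonotone. Each $\eta\in L_k$ defines a functional $\hat\eta(z)=\sum_nz_n(\eta_n)$ on $Z_L$ with $|\hat\eta|\le q_k$.

\begin{prop}\label{P:2.3}
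Let $(L_k)$ be a norming system for $X$.
\begin{enumerate}
\item The formula $Jx=\sum_nx|_{G_n}$ defines an embedding $J:X\to Z_L$ with $p_k\le q_k\circ J\le 2p_k$, and $\hat\eta(Jx)=\sum_n\eta_n(x)$ for $\eta\in L_k$.
\item If $\hat\eta P_N\to\hat\eta$ in $Z_L'$ for every $\eta\in\bigcup_kL_k$, then the FDD of $Z_L$ is shrinking.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The series converges by (N3). The upper estimate follows from (N2). The lower one follows from (N4) and the Hahn--Banach theorem.

(2) We use Rainwater's argument \cite{Ra}. For $z\in Z_L$ the function $(\eta,I)\mapsto\hat\eta(P_Iz)$ is continuous on the compact space $L_k\times\cI$ and has supremum norm $q_k(z)$. This is clear for finitely supported $z$, and follows in general by density. Hence for each $\ph\in Z_L'$ there are $k$ and a finite scalar measure $\mu$ on $L_k\times\cI$ with $\ph(z)=\int\hat\eta(P_Iz)\,d\mu$.

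Let $(z^N)$ be a bounded sequence in $Z_L$. The functions $(\eta,I)\mapsto\hat\eta\big((\Id-P_N)P_Iz^N\big)$ are uniformly bounded, and by assumption they tend to $0$ pointwise. So $\ph\big((\Id-P_N)z^N\big)\to0$. As $(z^N)$ was arbitrary, $\ph P_N\to\ph$.
\end{proof}

\section{Construction of $Y$ and Proof of the Montel Case}\label{S:3}

In this section $X$ is a Fr\'echet space with separable strong dual, $p_k$, $K_k$ and $U_m(c)$ refer to $X$, and $D$ is a countable dense subset of $X'$. By Lemma \ref{L:2.1} there is a dense sequence $(x_i)$ in $X$. The metric
\[
\rho(u,v)=\sum_i2^{-i}\min\big(1,|(u-v)(x_i)|\big)
\]
on $X'$ induces the $w^*$-topology on every equicontinuous set.

Enumerate the pairs consisting of an element of $D$ and a nonempty finite sequence of positive integers as $(d^a,c^a)$, $a\in\N$. Let $m(a)$ be the length of $c^a$, and put
\[
C_a=d^a+U_{m(a)}(c^a).
\]
Let $T$ be the set of all finite sequences
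\[
t=\big(k,(a_1,j_1),\dots,(a_s,j_s)\big),\qquad s\ge0,\quad k,a_i\in\N,\quad 1\le j_i\le m(a_i).
\]
Those with $s=0$ are called \emph{roots} and are identified with the integers $k$. We write $(t,a,j)$ for $t$ followed by $(a,j)$. The \emph{level} and the \emph{starting time} of $t$ are
\[
\ell(t)=k+j_1+\dots+j_s,\qquad n(t)=\max\{\ell(t),a_1,\dots,a_s\}.
\]
Thus $\ell(k)=n(k)=k$ for a root, and
\begin{equation}\label{E:3.1}
\ell(t,a,j)=\ell(t)+j,\qquad n(t,a,j)=\max\{n(t),\,a,\,\ell(t)+j\}.
\end{equation}
Since $s<\ell(t)$, each set $\{t:n(t)\le n\}$ is finite. Note that a successor of $t$ may start at the same time as $t$. The Montel case depends on this.

\begin{lem}\label{L:3.1}
Let $\Delta=\{0,1\}^{\N}$. There are $w^*$-continuous maps $f_t:\Delta\to K_{\ell(t)}$, $t\in T$, such that
\begin{enumerate}
\item $\omega\mapsto(f_k(\omega))_{k\in\N}$ maps $\Delta$ onto $\prod_kK_k$, and
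\item whenever $f_t(\omega)\in C_a$, we have
\[
f_t(\omega)=d^a+\sum_{j=1}^{m(a)}\frac1{c^a_j}f_{(t,a,j)}(\omega).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Consider all families $(u_t)_{t\in T}$ with $u_k\in K_k$ for the roots and $u_{(t,a,j)}\in K_j$ for the other indices. With the product of the $w^*$-topologies they form a compact metrizable space. Let $\Omega$ be the closed subset on which
\[
\rho\Big(u_t,\ d^a+\sum_{j=1}^{m(a)}\frac1{c^a_j}u_{(t,a,j)}\Big)=\dist_\rho(u_t,C_a)\qquad\text{for all $t$ and $a$}.
\]
Every choice of the root coordinates extends to a point of $\Omega$, by recursion on the length of $t$. Indeed, once $u_t$ is known, for each $a$ we take a point of the compact set $C_a$ nearest to $u_t$, and we decompose it according to the definition of $C_a$.

Let $f_t$ be the $t$-th coordinate of a continuous map from $\Delta$ onto $\Omega$. It takes values in $K_{\ell(t)}$ because the $K_j$ increase. We have just proved (1), and (2) is the case in which the distance above is $0$.
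\end{proof}

Write $\omega|\lambda$ for the first $\lambda$ coordinates of $\omega$. A \emph{cylinder of length $\lambda$} is a subset of $\Delta$ obtained by fixing these coordinates. By uniform continuity we can choose $\lambda(1)<\lambda(2)<\cdots$ so that
\begin{equation}\label{E:3.2}
\rho\big(f_t(\omega),f_t(\omega')\big)\le\frac1n\qquad\text{if $n(t)\le n$ and $\omega|\lambda(n)=\omega'|\lambda(n)$.}
\end{equation}

\begin{lem}\label{L:3.2}
There are maps $r_n:\Delta\to\Delta$, $n\in\N$, and a countable set $\Lambda\subset X'$, closed under rational linear combinations, with the following properties.
\begin{enumerate}
\item On each cylinder of length $\lambda(n)$ the map $r_n$ is constant, with value in that cylinder.
\item $f_t(r_n\omega)\in\Lambda$ for all $t$, $n$ and $\omega$.
\item Let $F$ be one of the closed sets
\[
f_t^{-1}(C_a)\qquad\text{or}\qquad\Big\{\omega:\sum_{j=1}^mc_j^{-1}f_j(\omega)=d\Big\},
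\]
where $t\in T$, $a,m,c_1,\dots,c_m\in\N$ and $d\in\Lambda$. If $\omega\in F$, then $r_n\omega\in F$ for all sufficiently large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
We define increasing sequences of countable families $\cF_i$ of closed sets and of countable sets $\Delta_i\subset\Delta$. Let $\cF_1$ consist of the sets $f_t^{-1}(C_a)$. Given $\cF_i$, choose $\Delta_i$ to meet every cylinder, and every nonempty intersection of a cylinder with finitely many members of $\cF_i$. Let $\Lambda_i$ be the rational span of $\{f_t(\omega):t\in T,\ \omega\in\Delta_i\}$. Obtain $\cF_{i+1}$ by adding to $\cF_i$ all sets of the second kind in (3) with $d\in\Lambda_i$. Finally put $\Delta_\infty=\bigcup_i\Delta_i$ and $\Lambda=\bigcup_i\Lambda_i$, and list $\bigcup_i\cF_i$ as $F_1,F_2,\dots$, allowing repetitions.

For a cylinder $S$ of length $\lambda(n)$ put $S_0=S$. For $1\le i\le n$ let $S_i=S_{i-1}\cap F_i$ if this set is nonempty, and $S_i=S_{i-1}$ otherwise. We let the value of $r_n$ on $S$ be a point of $S_n\cap\Delta_\infty$. Then (1) and (2) hold.

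Let $\omega\in F_i$. If $n\ge i$ is large, the cylinder $S$ of length $\lambda(n)$ containing $\omega$ misses each of the closed sets $F_1,\dots,F_i$ which does not contain $\omega$. By induction, $\omega\in S_h$ for all $h\le i$. Hence $S_i=S_{i-1}\cap F_i$, and $r_n\omega\in S_n\subset F_i$.
\end{proof}

For $t\in T$ and $\omega\in\Delta$ define a sequence $\eta^{t,\omega}$ in $X'$ by
\[
\eta^{t,\omega}_n=
\begin{cases}
f_t(r_n\omega)-f_t(r_{n-1}\omega)&\text{if $n>n(t)$,}\\
f_t(r_n\omega)&\text{if $n=n(t)$ and $t$ is a root,}\\
0&\text{otherwise,}
\end{cases}
\]
and put
\[
L_k=\{0\}\cup\{\eta^{t,\omega}:\ell(t)\le k,\ \omega\in\Delta\}.
\]

\begin{lem}\label{L:3.3}
$(L_k)$ is a norming system for $X$. For each root $k$, the $w^*$-sum of $\eta^{k,\omega}$ is $f_k(\omega)$.
\end{lem}

\begin{proof}
Only the finitely many $t$ with $n(t)\le n$ contribute to the first $n$ coordinates, and for each $t$ and $n$ the map $\omega\mapsto\eta_n^{t,\omega}$ is locally constant. So $G_n$ is finite dimensional. Moreover, $L_k$ is the union of $\{0\}$ and of compact sets indexed by $t$, and every neighborhood of $0$ contains all but finitely many of them. This gives (N1). Property (N2) holds because the sums telescope.

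Let $\ell(t)\le k\le N$ and let $I\subset(N,\infty)$ be a finite interval. Then $\sum_{i\in I}\eta_i^{t,\omega}$ is either $0$ or of the form $f_t(r_{n'}\omega)-f_t(r_n\omega)$ with $n'>n\ge\max\{N,n(t)\}$. By \eqref{E:3.2} it is thus a difference of two points of $K_k$ at $\rho$-distance at most $1/N$. Evaluation at $x\in X$ is uniformly continuous on $(K_k,\rho)$, so (N3) follows.

For $n\ge k$, the $n$-th partial sum of $\eta^{k,\omega}$ is $f_k(r_n\omega)$, which is $w^*$-convergent to $f_k(\omega)$. Together with Lemma \ref{L:3.1}(1) this gives (N4).
\end{proof}

We let $Y=Z_L$, with seminorms $q_k$, projections $P_I$ and embedding $J:X\to Y$. The next estimate is the purpose of the tree $T$.

\begin{lem}\label{L:3.4}
Let $t\in T$, $\omega\in\Delta$, $a\in\N$ and $N\ge\max\{a,\ell(t)+m(a)\}$. Assume that $f_t(r_n\omega)\in C_a$ for all $n\ge\max\{N,n(t)\}$. Then
\[
\big|\hat\eta^{t,\omega}(y-P_Ny)\big|\le\sum_{j=1}^{m(a)}\frac{q_{\ell(t)+j}(y)}{c_j^a}\qquad\text{for all $y\in Y$.}
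\]
\end{lem}

\begin{proof}
Put $N'=\max\{N,n(t)\}$. By \eqref{E:3.1}, $n(t,a,j)\le N'$ for $j\le m(a)$. If $n>N'$, we apply Lemma \ref{L:3.1}(2) at $r_n\omega$ and at $r_{n-1}\omega$ and subtract. This gives
\[
\eta_n^{t,\omega}=\sum_{j=1}^{m(a)}\frac1{c_j^a}\,\eta_n^{(t,a,j),\omega}.
\]
If $N'>N$, then $n(t)>\ell(t)$, so $t$ is not a root and $\eta_n^{t,\omega}=0$ for $n\le N'$. Hence, whether $N'=N$ or $N'>N$,
\[
\hat\eta^{t,\omega}(y-P_Ny)=\sum_{j=1}^{m(a)}\frac1{c_j^a}\,\hat\eta^{(t,a,j),\omega}(y-P_{N'}y).
\]
It remains to note that $\eta^{(t,a,j),\omega}\in L_{\ell(t)+j}$.
\end{proof}

\begin{lem}\label{L:3.5}
The FDD of $Y$ is shrinking.
\end{lem}

\begin{proof}
Fix $t$, $\omega$, a bounded set $B\subset Y$ and $\vp>0$. Choose positive integers $c_j\ge2^j\vp^{-1}\sup_Bq_{\ell(t)+j}$. By Lemma \ref{L:2.1}(1) there is an $a$ such that $c^a$ is an initial segment of $c$ and $f_t(\omega)\in C_a$. By Lemma \ref{L:3.2}(3), the assumptions of Lemma \ref{L:3.4} hold for all large $N$. For these $N$ we get $|\hat\eta^{t,\omega}(y-P_Ny)|\le\vp$ for all $y\in B$. Now apply Proposition \ref{P:2.3}(2).
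\end{proof}

\begin{lem}\label{L:3.6}
If $X$ is Montel, then $Y$ is Montel.
\end{lem}

\begin{proof}
Fix a bounded set $B\subset Y$, $k\in\N$ and $\vp>0$. It suffices to find $N$ with $q_k(y-P_Ny)\le\vp$ for all $y\in B$, since this shows that $B$ is precompact.

Choose positive integers $c_j\ge2^j\vp^{-1}\sup_Bq_{k+j}$. Let $u\in K_k$. By Lemma \ref{L:2.1}(1) and (4), there are $d\in D$ and $m$ such that $u\in d+U_m(2c)$ and $U_m(2c)\cap2K_k$ is a neighborhood of $0$ in $(2K_k,w^*)$. Then $d+U_m(c)$ contains $u+U_m(2c)$, and hence a neighborhood of $u$ in $(K_k,w^*)$.

By compactness and Lebesgue's covering lemma we obtain a finite set $A\subset\N$ and $\delta>0$ with two properties: $c^a$ is an initial segment of $c$ for each $a\in A$, and every $\rho$-ball of radius $\delta$ in $K_k$ lies in some $C_a$ with $a\in A$. Choose $N>1/\delta$ with $N\ge\max\{a,k+m(a)\}$ for all $a\in A$.

Let $\ell(t)\le k$ and $\omega\in\Delta$. By \eqref{E:3.2}, all the points $f_t(r_n\omega)$ with $n\ge\max\{N,n(t)\}$ lie in the ball of radius $\delta$ around $f_t(\omega)$. So they lie in a single $C_a$ with $a\in A$. For $y\in B$ and $I\in\cI$, Lemma \ref{L:3.4} applied to $P_Iy$ yields
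\[
\big|\hat\eta^{t,\omega}\big(P_I(y-P_Ny)\big)\big|\le\sum_jc_j^{-1}q_{k+j}(y)\le\vp.
\]
Taking the supremum over $t$, $\omega$ and $I$, we get $q_k(y-P_Ny)\le\vp$.
\end{proof}

This proves the statements on $Y$ in Theorem A. To construct $Z$ we need one more property of the embedding $J$. Let $X^\perp\subset Y'$ be the annihilator of $J(X)$, and put
\[
V_k=\{\ph\in Y':|\ph|\le q_k\},\qquad V_k^0=V_k\cap X^\perp.
\]

\begin{lem}\label{L:3.7}
For every $\ph\in X^\perp$ and every sequence $c$ of positive integers there are $m\in\N$ and a finitely supported $\ph_0\in X^\perp$ such that
\[
\ph-\ph_0\in\sum_{j=1}^mc_j^{-1}V_j^0.
\]
\end{lem}

\begin{proof}
The finitely supported functionals on $Y$ are those of the form $\psi(y)=\sum_{n\le N}y_n(g_n)$ with $g_n\in G_n$, and for them $\psi J=\sum_{n\le N}g_n$. By Lemma \ref{L:3.2}(2), $G_n\cap\Lambda$ is dense in $G_n$. So Lemma \ref{L:3.5} shows that the finitely supported $\psi$ with $\psi J\in\Lambda$ are dense in $Y'$.

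We apply Lemma \ref{L:2.1}(1) to $Y$ and the sequence $4c$. It gives such a $\psi$, an $m\in\N$ and $\ph_j\in\frac12V_j$ with
\[
\ph=\psi+\sum_{j=1}^m\frac{\ph_j}{2c_j}.
\]
Since $q_j\circ J\le2p_j$, we have $\ph_jJ\in K_j$. By Lemma \ref{L:3.1}(1) there is an $\omega$ with $f_j(\omega)=\ph_jJ$ for $j\le m$. As $\ph J=0$,
\[
\sum_{j=1}^m\frac{f_j(\omega)}{2c_j}=-\psi J\in\Lambda.
\]
By Lemma \ref{L:3.2}(3), this equation holds with $r_n\omega$ in place of $\omega$ for all large $n$. Therefore
\[
\ph_0=\psi+\sum_{j=1}^m\frac{\hat\eta^{j,\omega}}{2c_j}
\]
is finitely supported. By Lemma \ref{L:3.3}, $\hat\eta^{j,\omega}J=f_j(\omega)=\ph_jJ$, and so $\frac12(\ph_j-\hat\eta^{j,\omega})\in V_j^0$. Thus $\ph-\ph_0$ has the required form, and in particular $\ph_0\in X^\perp$.
\end{proof}

\section{Construction of $Z$ and Proof of the Reflexive Case}\label{S:4}

We now identify $X$ with the subspace $J(X)$ of $Y$ and give it the equivalent seminorms $p_k=q_k|_X$. By the Hahn--Banach theorem, $K_k=\{\ph|_X:\ph\in V_k\}$ for these seminorms.

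In this section we describe series by their partial sums. For a sequence $\xi=(\xi_n)$ in $X'$ let $\partial\xi=(\xi_n-\xi_{n-1})_n$, where $\xi_0=0$. For $I\in\cI$ let $1_I\xi$ be the sequence which equals $\xi$ on $I$ and $0$ elsewhere. For $\ph\in Y'$ put
\[
\xi^\ph=\big((\ph P_n)|_X\big)_{n\in\N}.
\]
Let $A_k=\{\xi^\ph:\ph\in V_k\}$. Let $M_k$ be the set of all finite or countable sums
\begin{equation}\label{E:4.1}
\xi=\sum_i\alpha_i1_{I_i}\xi^{\ph_i},
\end{equation}
where the $I_i\in\cI$ are pairwise disjoint, $\ph_i\in V_k^0$, and $\sum_i|\alpha_i|^2\le1$. The set $M_k$ is stable under the maps $\xi\mapsto1_I\xi$ and under multiplication by scalars of modulus at most $1$.

According to whether or not one of the intervals in \eqref{E:4.1} is infinite, each $\xi\in M_k$ satisfies one of the following:
\begin{align}
\label{E:4.2}&\text{there is $\ph\in V_k^0$ with $\xi_n=\xi_n^\ph$ for all large $n$;}\\
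\label{E:4.3}&\text{there are $\delta_N\to0$ with $1_{[N,\infty)}\xi\in\delta_NM_k$ for all $N$.}
\end{align}

\begin{lem}\label{L:4.1}
Each $M_k$ is compact, and the sets $\partial(A_k\cup M_k)$ form a norming system for $X$.
\end{lem}

\begin{proof}
For $\xi\in A_k\cup M_k$, the term $\xi_n$ lies in $K_k$ and in the finite dimensional space $\{(\ph P_n)|_X:\ph\in Y'\}$. This gives (N2) and the first half of (N1).

The set $A_k$ is a continuous image of $(V_k,w^*)$. For $M_k$, consider the triples $(S,\alpha,(\ph_i))$ with $1\in S\subset\N$, $\alpha$ in the unit ball of $\ell_2$, and $(\ph_i)\in(V_k^0,w^*)^{\N}$. Under coordinatewise convergence they form a compact space. Assign to such a triple the sequence
\[
\xi_n=\alpha_{i}\,\xi_n^{\ph_{i}},\qquad\text{where } i=\max(S\cap[1,n]).
\]
This map is continuous. Its range is $M_k$, because in \eqref{E:4.1} we may add terms with coefficient $0$ until the intervals partition $\N$, and then index them by their left endpoints. This proves (N1).

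Let $x\in X$. For $\ph\in V_k$ we have $|\xi_n^\ph(x)-\ph(x)|\le q_k(x-P_nx)$. Consequently $|\xi_n(x)|\le q_k(x-P_nx)$ for $\xi\in M_k$. These estimates give (N3) and (N4).
\end{proof}

Let $Z$ be the space defined by this norming system. We denote its seminorms by $s_k$, its projections by $Q_I$, and the embedding of $X$ by $\tilde J$. For $z\in Z$ and $\xi$ in the linear span of $\bigcup_k(A_k\cup M_k)$ we write
\[
\la\xi,z\ra=\sum_nz_n(\xi_n-\xi_{n-1}).
\]
Thus $\la\xi^\ph,\tilde Jx\ra=\ph(x)$, and $\la\xi,\tilde Jx\ra=0$ for $\xi\in M_k$. Note that $\la\xi,Q_Nz\ra$ is the pairing of $z$ with the \emph{stopped sequence} $(\xi_{\min(n,N)})_n$, and that stopping $\xi^\ph$ at $N$ gives $\xi^{\ph P_N}$.

If $z=Q_Nz$, the linear form $\ph\mapsto\la\xi^\ph,z\ra$ depends only on $\ph P_N$. So it is the evaluation at a vector $\pi z\in P_N(Y)$, and $q_k(\pi z)\le s_k(z)$. Hence $\pi$ extends to a continuous operator $\pi:Z\to Y$, which satisfies
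\begin{equation}\label{E:4.4}
\la\xi^\ph,z\ra=\ph(\pi z),\qquad\pi Q_N=P_N\pi,\qquad\pi\tilde Jx=x.
\end{equation}

\begin{lem}\label{L:4.2}
The FDD of $Z$ is shrinking.
\end{lem}

\begin{proof}
By Proposition \ref{P:2.3}(2), we must show for $\xi\in A_k\cup M_k$ that $\la\xi,z-Q_Nz\ra\to0$ uniformly on bounded sets. For $\xi=\xi^\ph$ this expression equals $\ph\big((\Id-P_N)\pi z\big)$, and Lemma \ref{L:3.5} applies. In general it depends only on the terms $\xi_n$ with $n\ge N$. So case \eqref{E:4.2} reduces to the one just treated, and in case \eqref{E:4.3} its modulus is at most $\delta_Ns_k(z)$.
\end{proof}

Put $\mu_k(z)=\sup_{\xi\in M_k}|\la\xi,z\ra|$. These seminorms, and the pairings with elements of $M_k$, vanish on $\tilde J(X)$. They are therefore defined on $Z/X:=Z/\tilde J(X)$.

\begin{lem}\label{L:4.3}
The seminorms $\mu_k$ define the quotient topology of $Z/X$.
\end{lem}

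\begin{proof}
Let $z\in Z$ and $N\in\N$. For $\xi\in A_k$, \eqref{E:4.4} gives $|\la\xi,Q_Nz\ra|\le q_k(\pi z)$. For $\xi\in M_k$ there is $\ph\in V_k^0$ with $\xi_N=\xi_N^\ph$. The sequence $\xi$ stopped at $N$ then equals
\[
1_{[1,N]}\xi-1_{[1,N]}\xi^\ph+\xi^{\ph P_N},
\]
and so $|\la\xi,Q_Nz\ra|\le2\mu_k(z)+q_k(\pi z)$. Every finite interval is a difference of two initial segments, and finite intervals suffice to compute $s_k$. Therefore
\begin{equation}\label{E:4.5}
s_k(z)\le4\mu_k(z)+2q_k(\pi z).
\end{equation}
Since $\xi^\ph\in M_k$ for $\ph\in V_k^0$, the Hahn--Banach theorem gives
\[
\inf_{x\in X}q_k(\pi z-x)=\sup_{\ph\in V_k^0}|\ph(\pi z)|\le\mu_k(z).
\]
Applying \eqref{E:4.5} to $z-\tilde Jx$, we obtain
\[
\mu_k(z)\le\inf_{x\in X}s_k(z-\tilde Jx)\le6\mu_k(z).\qedhere
\]
\end{proof}

Bounded subsets of a quotient of a Fr\'echet space need not lift to bounded sets, so we cannot apply Lemma \ref{L:4.2} to $Z/X$. Lemma \ref{L:3.7} takes its place.

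\begin{lem}\label{L:4.4}
If $\xi\in M_k$ and $B\subset Z/X$ is bounded, then
\[
\lim_{N\to\infty}\ \sup_{w\in B}\big|\la1_{(N,\infty)}\xi,w\ra\big|=0.
\]
\end{lem}

\begin{proof}
This is clear in case \eqref{E:4.3}. In case \eqref{E:4.2} we may assume that $\xi=\xi^\ph$ with $\ph\in V_k^0$. Let $\vp>0$ and choose positive integers $c_j\ge2^j\vp^{-1}\sup_B\mu_j$. By Lemma \ref{L:3.7}, $\ph=\ph_0+\sum_{j=1}^mc_j^{-1}\ph_j$, where $\ph_j\in V_j^0$ for $j\ge1$ and $\ph_0\in X^\perp$ is finitely supported. For large $n$ we have $\xi_n^{\ph_0}=\ph_0|_X=0$. Thus for large $N$ and all $w\in B$,
\[
\big|\la1_{(N,\infty)}\xi,w\ra\big|=\Big|\sum_{j=1}^mc_j^{-1}\la1_{(N,\infty)}\xi^{\ph_j},w\ra\Big|\le\sum_{j=1}^mc_j^{-1}\mu_j(w)\le\vp.\qedhere
\]
\end{proof}

\begin{lem}\label{L:4.5}
$Z/X$ is reflexive.
\end{lem}

\begin{proof}
Each $w\in Z/X$ defines a continuous function $\la\cdot,w\ra$ on $M_k$, of norm $\mu_k(w)$. By Lemma \ref{L:4.3} this identifies $Z/X$ with a closed, hence weakly closed, subspace of $\prod_kC(M_k)$. By the theorems of Eberlein--\v Smulian and Tychonoff it suffices to prove the following: for every $k$, each bounded sequence $(w_l)$ in $Z/X$ has a subsequence whose image in $C(M_k)$ converges weakly.

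For each $N$ the set $\{1_{[1,N]}\xi:\xi\in M_k\}$ spans a finite dimensional space. After passing to a subsequence we may therefore assume that
\[
g_N(\xi)=\lim_l\,\la1_{[1,N]}\xi,w_l\ra
\]
exists for all $N$ and all $\xi\in M_k$. Each $g_N$ is given by a linear form on that finite dimensional space, so it is continuous on $M_k$. By Lemma \ref{L:4.4}, $g(\xi)=\lim_l\la\xi,w_l\ra$ exists for every $\xi\in M_k$, and $g_N\to g$ pointwise.

We claim that $(g_N)$ is uniformly Cauchy. If not, there are $\delta>0$, pairwise disjoint finite intervals $I_i$, and $\xi^i\in M_k$ with $|g(1_{I_i}\xi^i)|\ge\delta$ for all $i\in\N$. After multiplying by unimodular scalars we may assume that $g(1_{I_i}\xi^i)\ge\delta$. By \eqref{E:4.1}, $n^{-1/2}\sum_{i\le n}1_{I_i}\xi^i\in M_k$. Hence
\[
\delta\sqrt n\le g\Big(n^{-1/2}\sum_{i\le n}1_{I_i}\xi^i\Big)\le\sup_l\mu_k(w_l)\qquad\text{for all $n$,}
\]
which is impossible.

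So $g$ is continuous. By dominated convergence, the functions $\la\cdot,w_l\ra$ converge weakly to $g$ in $C(M_k)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemmas \ref{L:3.5}, \ref{L:3.6}, \ref{L:4.2} and \ref{L:4.5}, only (b) remains. It follows from (a) because reflexivity is a three-space property of Fr\'echet spaces \cite{RD}. In our situation the argument is short.

Assume that $X$ is reflexive, and identify it with $\tilde J(X)$. Both $X$ and $Z/X$ are separable and reflexive, so Lemma \ref{L:2.1}(2) applies to them. Let $\Phi\in Z''$. Its restriction to $(Z/X)'\subset Z'$ is bounded on equicontinuous sets, and is therefore the evaluation at some $z\in Z$. Then $\Phi-z$ vanishes on the annihilator of $X$ and induces a linear form on $X'$. By the Hahn--Banach theorem this form is bounded on equicontinuous sets, so it is the evaluation at some $x\in X$. Thus $\Phi=z+x\in Z$.
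\end{proof}

\section{From FDDs to Bases and Proof of the Main Theorem}\label{S:5}

\begin{proof}[Proof of Theorem B]
Let $(E_n)$ be the FDD of $E$, with the zero terms omitted, and let $(p_k)$ be increasing bimonotone seminorms defining the topology.

Fix $n$ and let $r=\dim E_n$. The subspaces $E_n\cap\ker p_k$, $k\le n$, form a chain. So there is a basis $e_1,\dots,e_r$ of $E_n$ such that each of them is spanned by a subset of this basis. The partial sum projections $R_0=0,R_1,\dots,R_r$ of the basis leave these kernels invariant. Hence there is $\nu\in\N$ with
\[
p_k(R_ie)\le\nu\,p_k(e)\qquad\text{for $e\in E_n$, $i\le r$ and $k\le n$.}
\]
Let $b_1,\dots,b_{\nu r}$ be the sequence $e_1,\dots,e_r$ repeated $\nu$ times. For $\alpha\in W_n=\K^{\nu r}$ and $k\in\N$ define
\[
\sigma_i\alpha=\sum_{l\le i}\alpha_lb_l,\qquad|\alpha|_k=\max_{i\le\nu r}p_k(\sigma_i\alpha).
\]
The seminorms $|\cdot|_k$ separate the points of $W_n$, and the partial sum projections of the unit vector basis are contractive for each of them.

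Define $\iota:E_n\to W_n$ by $\iota\big(\sum_i\beta_ie_i\big)=\nu^{-1}(\beta,\beta,\dots,\beta)$. Then $\sigma_{\nu r}\iota=\Id$. Each $\sigma_i\iota e$ has the form $\frac l\nu e+\frac1\nu R_{i'}e$ with $0\le l\le\nu$, so $|\iota e|_k\le2p_k(e)$ for $k\le n$. Put $H_n=\ker\sigma_{\nu r}$. The map $(e,h)\mapsto\alpha=\iota e+h$ identifies $E_n\times H_n$ with $W_n$, and
\begin{equation}\label{E:5.1}
\tfrac12|\alpha|_k\le p_k(e)+|h|_k\le4|\alpha|_k\qquad\text{for $k\le n$.}
\end{equation}
Now let
\[
H=\Big\{h\in\prod_nH_n:\ \|h\|_k=\Big(\sum_n|h_n|_k^2\Big)^{1/2}<\infty\text{ for all $k$}\Big\}.
\]
This is a Fr\'echet space with FDD $(H_n)$. It embeds into a countable product of $\ell_2$-sums of finite dimensional normed spaces, so it is reflexive. Its FDD is shrinking, since the restrictions to the $H_n$ of a $\|\cdot\|_k$-continuous functional have square summable norms.

The spaces $E_n\times H_n=W_n$ form an FDD of $E\times H$. List their unit vector bases one after the other, and consider the partial sum projections of this sequence. Fix $k$. By \eqref{E:5.1}, those which end inside some $W_n$ with $n\ge k$ are uniformly bounded for the seminorm $p_k(e)+\|h\|_k$. The others are finitely many continuous operators. So the partial sum projections are equicontinuous, and the sequence is a basis of $E\times H$. If $(E_n)$ is shrinking, the finitely supported functionals are dense in $E'\times H'$, and the basis is shrinking.

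Finally let $E$ be Montel. Fix a bounded set $B\subset H$, $k\in\N$ and $\vp>0$, and choose positive integers $c_j\ge2^j\sup_{h\in B}\|h\|_j$. We claim that for some $m$,
\begin{equation}\label{E:5.2}
p_k(e)\le\vp\max_{j\le m}c_j^{-1}p_j(e)\qquad\text{whenever $e\in E_n$ and $n>m$.}
\end{equation}
Otherwise there are $n_m>m$ and $v_m\in E_{n_m}$ with $p_k(v_m)=\vp$ and $p_j(v_m)\le c_j$ for $j\le m$. The set $\{v_m:m\in\N\}$ is bounded, hence relatively compact, so $P_N\to\Id$ uniformly on it. This contradicts $P_mv_m=0$.

We apply \eqref{E:5.2} to the vectors $\sigma_ih_n$. For $h\in B$ this gives
\[
\sum_{n>m}|h_n|_k^2\le\vp^2\sum_{j\le m}c_j^{-2}\|h\|_j^2\le\vp^2.
\]
Thus $B$ is precompact, and $H$ is Montel.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $X$ is a subspace of a Fr\'echet space $W$ with a shrinking basis, then $W'$ is separable, and so is its continuous image $X'$.

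Conversely, let $X'$ be separable. As noted in Section \ref{S:2}, this holds under the hypotheses of (b) and (c). Let $Y$ and $Z$ be given by Theorem A. Theorem B, applied to $Z$, gives a space $W=Z\times H$ with a shrinking basis. The quotient $W/X=(Z/X)\times H$ is reflexive, and $W$ is reflexive if $X$ is. This proves (a) and (b). For (c), apply Theorem B to the Montel space $Y$.
\end{proof}

\begin{cor}\label{C:5.1}
Every separable reflexive (DF)-space is a quotient of a reflexive (DF)-space with a Schauder basis. Every Montel (DF)-space is a quotient of a Montel (DF)-space with a Schauder basis.
\end{cor}

\begin{proof}
We may assume that the given space is infinite dimensional. It is the strong dual of a Fr\'echet space $X$, which in the first case is reflexive, and separable by Lemma \ref{L:2.1}(3), and in the second case is Montel. The preceding proof gives a space $W\supset X$ of the same kind with a shrinking basis. Its coefficient functionals form a Schauder basis of $W'$.

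The restriction map $W'\to X'$ is continuous and onto. To see that it is open, give $X$ the seminorms of $W$. Every neighborhood of $0$ in $W'$ contains a set $U(c)$. By the Hahn--Banach theorem, the image of this set is the corresponding set $U(c)$ in $X'$, which is a neighborhood of $0$ by Lemma \ref{L:2.1}(1).
\end{proof}

\begin{thebibliography}{DFJP}

\bibitem[Be1]{Be1} S.~F.~Bellenot, \emph{Basic sequences in non-Schwartz Fr\'echet spaces}, Trans. Amer. Math. Soc. \textbf{258} (1980), 199--216.

\bibitem[Be2]{Be2} S.~F.~Bellenot, \emph{Each Schwartz Fr\'echet space is a subspace of a Schwartz Fr\'echet space with an unconditional basis}, Compositio Math. \textbf{42} (1980), 273--278.

\bibitem[DFJP]{DFJP} W.~J.~Davis, T.~Figiel, W.~B.~Johnson and A.~Pe\l czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974), 311--327.

\bibitem[DD]{DD} S.~Dierolf and P.~Doma\'nski, \emph{Factorization of Montel operators}, Studia Math. \textbf{107} (1993), 15--32.

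\bibitem[En]{En} R.~Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem[GK]{GK} S.~S.~Gabriyelyan and J.~K\c akol, \emph{On topological spaces and topological groups with certain local countable networks}, arXiv:1412.1497.

\bibitem[GMS]{GMS} N.~Ghoussoub, B.~Maurey and W.~Schachermayer, \emph{Slicings, selections and their applications}, Canad. J. Math. \textbf{44} (1992), 483--504.

\bibitem[Ja]{Ja} R.~C.~James, \emph{A separable somewhat reflexive Banach space with nonseparable dual}, Bull. Amer. Math. Soc. \textbf{80} (1974), 738--743.

\bibitem[JRZ]{JRZ} W.~B.~Johnson, H.~P.~Rosenthal and M.~Zippin, \emph{On bases, finite dimensional decompositions and weaker structures in Banach spaces}, Israel J. Math. \textbf{9} (1971), 488--506.

\bibitem[KK]{KK} T.~K\=omura and Y.~K\=omura, \emph{\"Uber die Einbettung der nuklearen R\"aume in $(s)^A$}, Math. Ann. \textbf{162} (1966), 284--288.

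\bibitem[Ko]{Ko} G.~K\"othe, \emph{Topological Vector Spaces I}, Springer, Berlin, 1969.

\bibitem[Ku]{Ku} O.~Kurka, \emph{Zippin's embedding theorem and amalgamations of classes of Banach spaces}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4273--4277.

\bibitem[Pe]{Pe} A.~Pe\l czy\'nski, \emph{Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis}, Studia Math. \textbf{40} (1971), 239--243.

\bibitem[Ra]{Ra} J.~Rainwater, \emph{Weak convergence of bounded sequences}, Proc. Amer. Math. Soc. \textbf{14} (1963), 999.

\bibitem[RD]{RD} W.~Roelcke and S.~Dierolf, \emph{On the three-space-problem for topological vector spaces}, Collect. Math. \textbf{32} (1981), 13--35.

\bibitem[Sch]{Sch} Th.~Schlumprecht, \emph{On Zippin's Embedding Theorem of Banach spaces into Banach spaces with bases}, Adv. Math. \textbf{274} (2015), 833--880.

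\bibitem[V]{V} M.~Valdivia, \emph{A characterization of totally reflexive Fr\'echet spaces}, Math. Z. \textbf{200} (1989), 327--346.

\bibitem[Z]{Z} M.~Zippin, \emph{Banach spaces with separable duals}, Trans. Amer. Math. Soc. \textbf{310} (1988), 371--379.

\end{thebibliography}

\end{document}
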